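\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\RR{\mathbb{R}}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\cF{{\cal F}}
\def\cK{{\cal K}}
\def\cN{{\cal N}}
\def\del{\partial}
\def\uv{{\rm UV}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\title{\bf Non-Abelian Holographic Uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study M5 and D3 branes on a closed Riemann surface of genus at least two, with an arbitrary metric and an arbitrary $U(n)$ connection on the normal bundle compatible with the twist. The dual BPS flows are governed by one elliptic equation for a Hermitian metric on a holomorphic vector bundle. We prove that given UV data flow to the $AdS$ vacuum of Maldacena--N\'u\~nez type if and only if this bundle is semistable. The flow uniformizes the surface and the bundle together: it ends at the hyperbolic metric and the Narasimhan--Seshadri connection. The existence theorem of Anderson, Beem, Bobev and Rastelli is the case of a flat $SU(n)$ connection, and there we also prove that the scalar flow is unique.
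\end{abstract}

\section{Introduction}

Two classical theorems attach canonical metrics to holomorphic data on a closed Riemann surface $\cC$ of genus ${\bf g}>1$. The uniformization theorem provides a hyperbolic metric on $\cC$. The theorem of Narasimhan and Seshadri \cite{NS,Don83} provides a projectively flat Hermitian metric on a vector bundle over $\cC$, subject to a stability condition. Anderson, Beem, Bobev and Rastelli \cite{ABBR} found the first theorem at work in the holographic renormalization group (RG). For three twists of the M5 and D3 brane theories, they proved that a BPS flow connects any ultraviolet (UV) metric on $\cC$ to the constant-curvature infrared (IR) vacuum of Maldacena and N\'u\~nez \cite{MN}. In this paper we show that the holographic RG implements the second theorem as well, stability condition included.

The question arises from field theory. A topological twist constrains only the trace of the $U(n)$ connection on the normal bundle of the branes, and leaves its $SU(n)$ part free. Benini, Tachikawa and Wecht \cite{BTW} argued that the $\cN=1$ fixed points of M5 branes are labeled by a complex structure together with a \emph{flat} $SU(2)$ connection, and they described the dual $AdS_5$ vacua. One would like to know whether a curved connection in the UV actually flows to one of these vacua, and if so to which.

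Earlier work on these flows concerns locally Abelian gauge fields. The theorem of \cite{ABBR} treats one scalar function, so it covers $SU(n)$ connections that are flat from the start. Bobev, Gautason and Parmentier \cite{BGP} derived scalar equations for minimal gauged supergravities, and coupled equations for the Abelian twists of \cite{BBBW,BB}. They analyzed them perturbatively and left the global problem open. Fluder \cite{Fluder} studied the asymptotics of analogous equations on K\"ahler four-manifolds. We are not aware of a previous treatment of these flows with non-Abelian curvature on $\cC$.

We find that the non-Abelian backgrounds are determined by a family $H(t)$ of Hermitian metrics on the conormal bundle $V$, subject to
\[
4\,\del_{\bar z}\big(H^{-1}\del_zH\big)+t^{\nu}\det H\;H^{-1}\del_t^2H=0~.
\]
Here $t$ is the radial coordinate and $2\nu$ counts the untwisted transverse directions. Our main result, Theorem \ref{main}, says that for arbitrary UV data a flow to the Maldacena--N\'u\~nez vacuum exists \emph{exactly when $V$ is semistable}. The flows we construct end at the Narasimhan--Seshadri connection of the graded bundle of $V$. This holds for the three twists in the theorem of \cite{ABBR}, and also for D3 branes in a Calabi--Yau four-fold. We further prove that $\del_tH>0$. This inequality is what makes the supergravity fields real and regular, and it was not addressed in \cite{ABBR}. For scalar flows, Theorem \ref{unique} settles the uniqueness question raised in \cite{ABBR,BGP}.

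As in \cite{ABBR}, existence comes from a degree argument, but the estimates must now handle a quasilinear system with quadratic gradient terms. They rest on a pair of opposite inequalities: $H$ is a matrix subsolution, and $\log\det H$ is a supersolution, of the same scalar operator.

Section \ref{sec:setup} describes the UV data and the supergravity Ansatz. Section \ref{sec:flow} presents the flow equation and its boundary conditions. Section \ref{sec:global} states and proves the theorems. The supersymmetry calculation is in Appendix \ref{app:susy}, and the barriers needed for strictly semistable bundles are built in Appendix \ref{app:ref}.

\section{Branes, Bundles, Supergravity}\label{sec:setup}

\subsection{Twists with a non-Abelian background}

Let $d$ be the worldvolume dimension and $q$ the number of transverse directions, so $(d,q)=(6,5)$ for M5 branes and $(4,6)$ for D3 branes. The branes wrap the zero section of a rank $n$ holomorphic bundle $V^*\to\cC$. The twist is the Calabi--Yau condition $\det V=T\cC$. Define
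\be\label{params}
\nu=\frac q2-n~,\qquad \alpha=\frac{2-\nu}{n}~,\qquad \beta=2\alpha-1~,\qquad \kappa=n(1-\alpha)~.
\ee
The vacuum we are interested in exists when $0<\alpha<1$, which leaves four twists:
\be\label{table}
\begin{array}{c|ccc|c}
 & n & \nu & \alpha & \text{supercharges}\\ \hline
\text{M5} & 1 & 3/2 & 1/2 & 8\\
\text{M5} & 2 & 1/2 & 3/4 & 4\\
\text{D3} & 2 & 1 & 1/2 & 4\\
\text{D3} & 3 & 0 & 2/3 & 2
\end{array}
\ee
The UV data are a metric on $\cC$ and a $U(n)$ connection whose determinant is the Levi-Civita connection. On a Riemann surface every unitary connection is the Chern connection of a holomorphic structure. The UV data are therefore the same thing as a holomorphic bundle $V$ with $\det V=T\cC$, together with an arbitrary Hermitian metric $H_\uv$ on it.

\subsection{Stability}

Let $\gamma|dz|^2$ be the metric of Gauss curvature $-1$ on $\cC$, with $z=x+iy$, and let $\Delta$ be its Laplacian. We use holomorphic frames of $V$ whose determinant is $\del_z$, so that $\det H\,|dz|^2$ is a metric on $\cC$. The curvature of a Hermitian metric $H$ is encoded in the self-adjoint endomorphism
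\be
\cK(H)=4\gamma^{-1}\del_{\bar z}(H^{-1}\del_zH)~.
\ee
It satisfies $\cK(e^uH)=\cK(H)+\Delta u$ and $\tr\cK(H)=2+\Delta\log(\det H/\gamma)$. We call $H_*$ \emph{Hermitian--Einstein} if $\cK(H_*)=2/n$ and $\det H_*=\gamma$.

The bundle $V$ is \emph{semistable} if no subbundle has larger slope (degree over rank), and \emph{stable} if all proper subbundles have smaller slope. It is \emph{polystable} if it is a direct sum of stable bundles of equal slope. A semistable bundle has a filtration whose quotients are stable of the same slope, and their direct sum $\gr V$ is unique up to isomorphism. Stable bundles form a dense open set in the space of UV data \cite{AB}.

The Narasimhan--Seshadri theorem \cite{NS,Don83} states that $V$ has a Hermitian--Einstein metric if and only if it is polystable, and that its Chern connection is unique up to gauge transformations. We also use the Chern--Weil inequality for a subbundle $V'$ with orthogonal projector $\pi$,
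\be\label{CW}
\deg V'\le-\frac1{4\pi}\int_\cC\tr\big(\pi\,\cK(H)\big)~,
\ee
which is an equality for $V'=V$.

\subsection{Supergravity Ansatz}

We work in maximal gauged supergravity in $d+1$ dimensions \cite{PPV,GRW}. We keep the metric, the $SO(q)$ gauge field $A$, and the scalars that form a positive symmetric unimodular $q\times q$ matrix $T$. Solutions lift to eleven or ten dimensions \cite{NVV,CLPST}.

Let $H(t)$, $t>0$, be a family of metrics on $V$, and let a prime denote $\del_t$. Set
\be
\Phi=H^{-1}H'~,\qquad W=t^\nu\det H~,\qquad \Omega=(t^{-\nu}\det\Phi)^{-2/q}~,\qquad g_3=dt^2+W|dz|^2~.
\ee
Identifying $\RR^q$ with $V\oplus\RR^{2\nu}$, we take
\be\label{ansatz}
\begin{aligned}
ds^2&=\Omega^{2/(d-2)}\,ds^2(\RR^{1,d-3})+\frac{g_3}{4\Omega^2}~,\\
A&=H^{-1}\del_zH\,dz+\tfrac12\Phi\,dt~,\qquad T=\Omega\,\big(\Phi\oplus t^{-1}{\bf 1}_{2\nu}\big)~.
\end{aligned}
\ee
The connection is written in a holomorphic frame, and it preserves $H$. For diagonal $H$ linear in $t$, this parametrization is the familiar one for Coulomb branch flows \cite{CGLP}. The background is regular wherever $\Phi>0$.

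\section{Holographic Flows for Twisted M5 and D3 Branes}\label{sec:flow}

Appendix \ref{app:susy} shows that \eqref{ansatz} is a supersymmetric solution when
\be\label{flow}
\boxed{\;4\,\del_{\bar z}(H^{-1}\del_zH)+W\,H^{-1}H''=0\;}
\ee
Let $D$ and $F$ be the covariant derivative and curvature of $A$. The relations $F_{tz}=\frac12D_z\Phi$ and $F_{t\bar z}=-\frac12D_{\bar z}\Phi$ hold identically, and $F_{xy}=2i\,\del_{\bar z}(H^{-1}\del_zH)$. Hence \eqref{flow} is a deformed Bogomolny equation,
\be\label{bog}
F=-\tfrac i2*\Theta~,\qquad \Theta=D\Phi+\Phi^2dt~,
\ee
where $*$ is the Hodge star of $g_3$ with orientation $dx\wedge dy\wedge dt$.

Put $s=\log t$ and denote $\del_s$ by a dot. For a \emph{scalar flow} $H=e^uH_*$, the function $\varphi$ defined by $e^\varphi=\frac14t^{\nu-2}e^{nu}$ obeys
\be\label{scalar}
\Delta\varphi+2+4e^\varphi\Big(\ddot\varphi+\beta\dot\varphi+\tfrac1n\dot\varphi^2-n\alpha(1-\alpha)\Big)=0~.
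\ee
With $s=2\rho$ for M5 branes and $s=6\rho$ for D3 branes, the first three rows of \eqref{table} give the three equations solved in \cite{ABBR}. Up to rescalings, the values $(n,\nu)=(4,0)$, $(3,0)$ and $(2,\frac23)$ give the equations of \cite{BGP} for minimal supergravity in four, five and six dimensions. From here on we allow any $n\ge1$ and any real $\nu$ with $0<\alpha<1$.

\subsection{Infrared analysis}

Every Hermitian--Einstein metric yields an exact solution
\be\label{vacuum}
H=e^{w_*/n}\,t^\alpha H_*~,\qquad e^{w_*}=\frac{2}{n\alpha(1-\alpha)}~.
\ee
Here $\Omega\propto t$, so \eqref{ansatz} is $AdS_{d-1}\times\cC$. This is the Maldacena--N\'u\~nez vacuum with $SU(n)$ Wilson lines \cite{MN,BTW}. The gauge-invariant statement that the scalars, metric and field strength approach this vacuum is
\be\label{IR}
t\Phi\to\alpha~,\qquad t^{\nu-2}\det H\to e^{w_*}\gamma~,\qquad \cK(H)\to\tfrac2n\qquad\text{uniformly as }t\to0~.
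\ee

Consider a linearized perturbation of \eqref{vacuum} by $t^\varrho Y$, where $Y$ is an eigenvector of the Laplacian on ${\rm End}\,V$ with eigenvalue $-\mu$. One finds $\varrho^2+\beta\varrho=e^{-w_*}(\mu+2)$ if $Y$ is pure trace, in agreement with \cite{ABBR}, and $\varrho^2+\beta\varrho=e^{-w_*}\mu$ if $Y$ is traceless. Traceless zero modes occur exactly when the polystable bundle is not stable. These marginal directions are the reason strictly semistable bundles will need extra care.

\subsection{Ultraviolet analysis}

In the UV we require
\be\label{UV}
t^{-1}H\to H_\uv~,\qquad t\Phi\to1\qquad\text{uniformly as }t\to\infty~.
\ee
Then $T\to1$, and \eqref{ansatz} is asymptotically locally $AdS_{d+1}$ with boundary metric $\frac14\det H_\uv|dz|^2$ on $\cC$. A \emph{uniformizing flow} with boundary value $H_\uv$ is a smooth solution of \eqref{flow} on $(0,\infty)\times\cC$ which has $\Phi>0$ and satisfies \eqref{IR} and \eqref{UV}.

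\subsection{The standard solution}

For $H=U(t)H_*$, the variables $p=\dot U/U$ and $e^w=t^{\nu-2}U^n$ satisfy
\be
\dot w=n(p-\alpha)~,\qquad \dot p=p(1-p)-\tfrac2ne^{-w}~.
\ee
The point $(w_*,\alpha)$ is a saddle, and one branch of its unstable manifold enters the region $w>w_*$, $\alpha<p<1$. The branch cannot leave this region, because $\dot w>0$ inside, $\dot p>0$ at $p=\alpha$, and $\dot p<0$ at $p=1$. There is no other fixed point, so $w\to\infty$. Then $\del_s(1-p)=-p(1-p)+\frac2ne^{-w}$ shows that $p\to1$, and that for every $0<\zeta<\min(1,\kappa)$
\be\label{ss}
1-p=O(e^{-\zeta s})~,\qquad U=c\,t\,\big(1+O(t^{-\zeta})\big)~,\qquad w=\kappa s+O(1)\qquad(s\to+\infty)~.
\ee
A translation in $s$ gives $c$ any positive value. We write $b=2p-1$. Then $b>\beta$, and $(w,b)\to(w_*,\beta)$ exponentially as $s\to-\infty$.

For any $V$ we now write $H=Uk$ and $\delta_k=\det k/\gamma$. Equation \eqref{flow} becomes
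\be\label{keq}
\cE(k)\equiv k^{-1}(\ddot k+b\dot k)+e^{-w}\Big(\delta_k^{-1}\cK(k)-\tfrac2n\Big)=0~,
\ee
and its trace is
\be\label{trace}
\big(\del_s^2+b\,\del_s+e^{-w}\delta_k^{-1}\Delta\big)\log\delta_k+\tr(k^{-1}\dot k)^2=2e^{-w}(1-\delta_k^{-1})~.
\ee
We take $c$ so small that $k_\uv=H_\uv/c$ has $\delta_{k_\uv}\ge1$.

\section{Global Analysis}\label{sec:global}

\begin{theorem}\label{main}
Let $0<\alpha<1$, let $V$ be a holomorphic bundle of rank $n$ with $\det V=T\cC$, and let $H_\uv$ be any smooth Hermitian metric on $V$.
\begin{enumerate}
\item[(a)] If $V$ is polystable, there is a uniformizing flow with boundary value $H_\uv$ for which $e^{-w_*/n}t^{-\alpha}H$ converges smoothly to a Hermitian--Einstein metric as $t\to0$.
\item[(b)] Suppose $\alpha>\frac12$ or $(n,\alpha)=(2,\frac12)$. If $V$ is semistable, there is a uniformizing flow with boundary value $H_\uv$. As $t\to0$ its Chern connections converge smoothly, modulo gauge transformations, to the Narasimhan--Seshadri connection of $\gr V$.
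\item[(c)] If a uniformizing flow exists, then $V$ is semistable. If moreover $t^{-\alpha}H$ converges in $C^2$ to a metric, then $V$ is polystable.
\end{enumerate}
When $\kappa<2$, the Chern connections of the flows in (a) and (b) converge uniformly to that of $H_\uv$ as $t\to\infty$.
\end{theorem}

Line bundles are stable, and $\kappa\le1$ throughout \eqref{table}. So for each of the four twists, a uniformizing flow exists if and only if $V$ is semistable.

Part (c) is immediate. Inserting \eqref{IR} in \eqref{CW} bounds the slope of any subbundle by that of $V$, and a $C^2$ limit is Hermitian--Einstein up to scale. The proof of (a) and (b) has five parts. The first two give {\it a priori} estimates, and the third solves the equation on a finite slab. The fourth removes the cutoffs and identifies the asymptotics, and the fifth proves $\Phi>0$.

We compare solutions with a \emph{reference family}. This is a smooth family $G(s)$, $s\in\RR$, of metrics on $V$ with the following properties, in which $|\cdot|$ is the supremum over $\cC$ of the operator norm.
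\begin{enumerate}
\item[(R1)] $\cK(G)>0$ and $\delta_G\ge1$. If $n\ne2$, then $\delta_G=1$.
\item[(R2)] There is an integrable $C^1$ function $\xi(s)\ge0$ with
\be\label{riccati}
\dot\xi+b\,\xi\ \ge\ |\cE(G)|+2|G^{-1}\dot G|\,\xi+\xi^2~.
\ee
\item[(R3)] As $a\to+\infty$, $G(a+s)$ converges to an $s$-independent metric. As $a\to-\infty$, there are smooth isomorphisms $\iota_a:\gr V\to V$ of determinant one such that $\iota_a^*\bar\del_V\to\bar\del_{\gr V}$ and $\iota_a^*G(a+s)\to H_*$, a Hermitian--Einstein metric on $\gr V$. All limits are in $C^\infty_{\rm loc}(\RR\times\cC)$.
\end{enumerate}
For polystable $V$ we simply take $G=H_*$ and $\xi=0$. Appendix \ref{app:ref} constructs reference families in the remaining cases of (b).

\subsection{Existence of uniformizing flows}

\subsubsection*{I - Comparison}

Our basic tool is the curvature comparison that underlies the Dirichlet problem for Hermitian metrics ({\it cf.} \cite{Don92}). We say that $\bar k$ \emph{touches $k$ from above} at an interior point if $k\le\bar k$ nearby and $k(e,e)=\bar k(e,e)$ for some $e\ne0$ at the point. Write $\langle X\rangle=\bar k(e,Xe)/\bar k(e,e)$.

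\begin{lemma}\label{touch}
If $k$ solves \eqref{keq} and $\bar k$ touches it from above, then at the contact point
\be\label{contact}
\Big\langle\bar k^{-1}(\ddot{\bar k}+b\dot{\bar k})+e^{-w}\big(\delta_k^{-1}\cK(\bar k)-\tfrac2n\big)\Big\rangle\ \ge\ 0~.
\ee
For contact from below the inequality is reversed.
\end{lemma}

\begin{proof}
A local holomorphic section $e$ satisfies $\Delta\,k(e,e)=k(e,\cK(k)e)+4\gamma^{-1}|D_ze|_k^2$. Extend $e$ holomorphically and independently of $s$, with $D_ze=0$ at the point for the larger of the two metrics. For contact from above, $(k-\bar k)(e,e)$ has a local maximum. This gives $\dot k(e,e)=\dot{\bar k}(e,e)$, $\ddot k(e,e)\le\ddot{\bar k}(e,e)$ and $k(e,\cK(k)e)\le\bar k(e,\cK(\bar k)e)$. Insert these in $k(e,\cE(k)e)=0$. For contact from below, exchange the two metrics in these inequalities.
\end{proof}

\begin{lemma}\label{C0}
Let $k$ solve \eqref{keq} on $[s_1,s_2]\times\cC$, and let $G$ satisfy (R1) and (R2) there. Suppose that $\delta_k\ge1$ and $\Lambda^{-1}G\le k\le\Lambda G$ on the boundary. Then everywhere
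\be
\delta_k\ge1~,\qquad \Lambda_1^{1-n}G\le k\le\Lambda_1G~,\qquad \Lambda_1=\Lambda\exp\int_{s_1}^{s_2}\xi~.
\ee
\end{lemma}

\begin{proof}
At an interior minimum of $\delta_k$ the left side of \eqref{trace} is non-negative. Hence $\delta_k\ge1$.

We may assume that \eqref{riccati} is strict: add $\eta e^{Cs}$ to $\xi$, with $C$ large and then $\eta$ small, and let $\eta\to0$ at the end. Put $f(s)=\int_s^{s_2}\xi$.

Suppose first that $\delta_G\equiv1$, and let $\lambda$ be the least constant with $k\le\lambda e^fG$. If $\lambda>\Lambda$, there is an interior contact point. Since $\delta_k\ge\delta_G$ and $\cK(G)>0$, Lemma \ref{touch} gives
\be\label{upper}
0\le\langle\cE(G)\rangle-\dot\xi-\big(b+2\langle G^{-1}\dot G\rangle\big)\xi+\xi^2~,
\ee
which contradicts strictness. This proves the upper bound, and the lower bound then follows from $\delta_k\ge1$.

Otherwise $n=2$. Let $\lambda$ be the least constant with $(\lambda e^f)^{-1}G\le k\le\lambda e^fG$, and suppose $\lambda>\Lambda$. At an upper contact point, one eigenvalue of $G^{-1}k$ is $\lambda e^f$ and the other is at least its inverse. So again $\delta_k\ge\delta_G$, and \eqref{upper} is a contradiction. At a lower contact point $\delta_k\le\delta_G$ for the same reason, and
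\[
0\ge\langle\cE(G)\rangle+\dot\xi+\big(b+2\langle G^{-1}\dot G\rangle\big)\xi+\xi^2~,
\]
which is also impossible.
\end{proof}

\subsubsection*{II - Compactness}

For elliptic systems with quadratic gradient terms, a pointwise bound need not control derivatives. Here it does.

\begin{lemma}\label{reg}
Let $H$ be a smooth matrix solution of \eqref{flow} in a coordinate ball contained in $\frac12\le t\le2$, with $\Lambda^{-1}\le H\le\Lambda$. On a smaller ball, every derivative of $H$ is bounded in terms of $\Lambda$, $n$, $\nu$ and the radii. The same holds up to a boundary $t=t_0$, with bounds that also depend on the smooth Dirichlet data.
\end{lemma}

\begin{proof}
We adapt the oscillation argument of Evans and Krylov \cite[\S17.4]{GT}; see also \cite{Caf}. The operator $L=\del_x^2+\del_y^2+W\del_t^2$ is uniformly elliptic. Equation \eqref{flow} and its trace read
\be\label{subsuper}
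LH=4\,\del_{\bar z}H\,H^{-1}\del_zH\ge0~,\qquad L\log\det H=-W\tr\Phi^2\le0~.
\ee
Put $c_0=1/(2n\Lambda^2)$, and let $\{e_j\}$ be a finite $c_0/4$-net in the unit sphere of $\mathbb C^n$. The functions $f_0=-\log\det H$ and $f_j=e_j^\dagger He_j$ are all subsolutions of $L$. We claim that any two matrices between $\Lambda^{-1}$ and $\Lambda$ obey the one-sided bound
\be\label{onesided}
\|H_2-H_1\|\le C\max_{j\ge0}\big(f_j(H_2)-f_j(H_1)\big)~.
\ee
Let $X=H_2-H_1$. If the top eigenvalue of $X$ is at least $c_0\|X\|$, then $e_j^\dagger Xe_j\ge c_0\|X\|/2$ for some $j$. If not, the bottom eigenvalue is $-\|X\|$, and convexity of $f_0$ gives
\[
f_0(H_2)-f_0(H_1)\ge-\tr(H_1^{-1}X)\ge(\Lambda^{-1}-n\Lambda c_0)\|X\|=\|X\|/(2\Lambda)~.
\]
This proves \eqref{onesided}.

Let $M_j(r)=\sup_{B_r}f_j$ and $\omega(r)=\sum_j{\rm osc}_{B_r}f_j$. The weak Harnack inequality \cite[Theorem 9.22]{GT} bounds an $L^\varepsilon$ average over $B_r$ of a non-negative supersolution in $B_{2r}$ by a constant times its infimum over $B_r$. It requires no continuity of the coefficients. Apply it to each $M_j(2r)-f_j$ and sum. There is then a point $P\in B_r$ with
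\[
\sum_j\big(M_j(2r)-f_j(P)\big)\le C\sum_j\big(M_j(2r)-M_j(r)\big)\le C\big(\omega(2r)-\omega(r)\big)~.
\]
By \eqref{onesided}, the left side controls $\|H-H(P)\|$ on all of $B_{2r}$. Hence $\omega(2r)\le C(\omega(2r)-\omega(r))$, and iteration gives an interior $C^\theta$ bound for some $\theta\in(0,1)$.

Near a boundary point $(z_0,t_0)$, put $\rho=|t-t_0|$. For $C_2\gg C_1\gg1$, the function $f_j(z,t_0)+C_1|z-z_0|^2+C_2(\rho-\rho^2)$ is an upper barrier for $f_j$ on a small cylinder. Then \eqref{onesided} gives $\|H(z_0,t)-H(z_0,t_0)\|\le C\rho$. With the interior estimate, this yields a H\"older bound up to the boundary.

The coefficient $W$ is now bounded in $C^\theta$. Interpolation between $C^\theta$ and $C^{2,\theta}$ gives $\|H\|_{1}\le C\|H\|_{2,\theta}^{(1-\theta)/2}$ and $\|H\|_{1,\theta}\le C\|H\|_{2,\theta}^{1/2}$. The source in the first equation of \eqref{subsuper} therefore has $C^\theta$ norm at most $C\|H\|_{2,\theta}^{1-\theta/2}$. This is sublinear, so it is absorbed in the Schauder estimate by the usual iteration over concentric balls. Higher derivatives follow by bootstrapping.
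\end{proof}

The lemma applies uniformly on all of $\RR\times\cC$. By (R3), near any point $(s_1,z_1)$ there is a holomorphic frame, on a disc of fixed size, in which $G^{\pm1}$ and its derivatives are uniformly bounded for $|s-s_1|\le1$. Moreover the rescaling
\be\label{rescale}
(z,t,H)\ \mapsto\ \big(e^{w(s_1)/2}(z-z_1),\ t/t_1,\ H/U(t_1)\big)
\ee
preserves \eqref{flow}, and $w\ge w_*$. So a bound $C^{-1}G\le k\le CG$ controls all derivatives of $k$ in the rescaled coordinates. In the IR $w$ is bounded, and the rescaling of $z$ is immaterial.

\subsubsection*{III - Degree Calculation}

We now solve \eqref{keq} on $[-R,R]\times\cC$ with $k(-R)=G(-R)$ and $k(R)=k_\uv$. Identify $V$ smoothly with $\gr V$ by $\iota_a$, and join the two holomorphic structures by a line segment. For $a$ sufficiently negative, $\cK(H_*)-2/n$ is as small as we please along the whole segment. The constant family $H_*$ then satisfies (R1) and (R2) on $[-R,R]$, since the solution of $\dot\xi+b\xi=\varepsilon+\xi^2$, $\xi(-R)=0$, exists on this interval for small $\varepsilon$. Deform the boundary data linearly to $H_*$ at the same time. This preserves $\delta_k\ge1$, because $\log\det$ is concave. Lemmas \ref{C0} and \ref{reg} bound $k^{\pm1}$ in $C^2$, uniformly for all solutions along this homotopy.

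Let $\nabla$ be the Chern connection of $H_*$ on $\gr V$. After multiplication by $k$, the equation takes the form
\[
\ddot k+b\dot k+e^{-w}\delta_k^{-1}\nabla^2k=\cN(k,\nabla k)~,
\]
with $\cN$ Hermitian. Freeze $\delta_k$ and $\cN$, and solve the resulting linear Dirichlet problem. This is uniquely possible, by the maximum principle and the Fredholm alternative. It defines a compact map on positive $C^{1,\theta}$ metrics, whose fixed points are the smooth solutions. By the estimates, its Leray--Schauder degree on a sufficiently large set $\{C^{-1}H_*<k<CH_*,\ \|k\|_{1,\theta}<C\}$ is constant along the homotopy.

At the end of the homotopy, Lemma \ref{C0} with $\Lambda=1$ and $\xi=0$ shows that $k=H_*$ is the only solution. The linearization there, with $k=H_*(1+\eta)$, is
\be
\ddot\eta+b\dot\eta+e^{-w}\big(\nabla^2\eta-\tfrac2n\tr\eta\big)=0~.
\ee
Pairing with $\eta$ shows that $\tr\eta^2$ is a subsolution, so zero boundary data force $\eta=0$. The degree is therefore $\pm1$, and the original problem has a solution $k_R$.

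\subsubsection*{IV - Asymptotics}

Apply Lemma \ref{C0} with the reference family of $V$. Since $\xi$ is integrable, we get $\delta_{k_R}\ge1$ and $C^{-1}G\le k_R\le CG$, with $C$ independent of $R$. By Lemma \ref{reg}, a subsequence converges to a solution $k$ on $\RR\times\cC$ with the same bounds.

\medskip\noindent\emph{The UV limit.}
Choose $\Lambda$ with $\Lambda^{-1}k_\uv\le k_R\le\Lambda k_\uv$ for $s\ge0$. Take $\zeta$ as in \eqref{ss} and put $\phi=1+\Lambda e^{-\zeta(s-s_1)}$. When $\bar k$ is a function of $s$ times $k_\uv$, the second term in \eqref{contact} is bounded by $C_0e^{-\kappa s}$. For $s_1$ large and $s\ge s_1$,
\[
\frac{\ddot\phi+b\dot\phi}{\phi}=-\zeta(b-\zeta)\frac{\phi-1}{\phi}<-C_0e^{-\kappa s}~,
\]
and the corresponding expression for $1/\phi$ exceeds $C_0e^{-\kappa s}$. So no constant multiple of $\phi k_\uv$ touches $k_R$ from above in this region, and no multiple of $\phi^{-1}k_\uv$ touches it from below. Hence $\phi^{-1}k_\uv\le k_R\le\phi k_\uv$ on $[s_1,R]$, and $k-k_\uv=O(e^{-\zeta s})$.

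Interpolation with the bounds of Lemma \ref{reg} gives the same decay, for every admissible $\zeta$, for all derivatives in the coordinates \eqref{rescale}. Since $t\Phi=p+k^{-1}\dot k$, this proves \eqref{UV}. A derivative in the original coordinate $z$ costs a factor $e^{\kappa s/2}$. If $\kappa<2$ we can take $\zeta>\kappa/2$, so the connection converges as well.

\medskip\noindent\emph{The IR limit.}
This follows from a Liouville theorem.

\begin{lemma}\label{liouville}
On a bundle with a Hermitian--Einstein metric $H_*$, let $k$ solve \eqref{keq} on $\RR\times\cC$ with $(w,b)$ replaced by $(w_*,\beta)$. If $\delta_k\ge1$ and $k\le CH_*$, then $k$ is independent of $s$ and Hermitian--Einstein.
\end{lemma}

\begin{proof}
Let $\lambda$ be the largest eigenvalue of $H_*^{-1}k$. If a smooth function $\phi$ touches $\lambda$ from above, then Lemma \ref{touch} and $\Delta\log\phi\le\Delta\phi/\phi$ give
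\be\label{visc}
\Delta\phi+e^{w_*}\delta_k(\ddot\phi+\beta\dot\phi)\ \ge\ \tfrac2n(\delta_k-1)\phi\ \ge\ 0~.
\ee
Thus $\lambda$ is a viscosity subsolution of a linear elliptic equation. If it attains its supremum, it is constant by the strong maximum principle. Then \eqref{visc} forces $\delta_k=1$, \eqref{trace} forces $\dot k=0$, and \eqref{keq} gives $\cK(k)=2/n$.

In general, \eqref{visc} shows that $m(s)=\max_\cC\lambda$ is a convex function of $e^{-\beta s}$, or of $s$ if $\beta=0$. It is bounded, so its supremum is its limit as $\beta s\to+\infty$ (at either end if $\beta=0$). This is true for every choice of $H_*$. By Lemma \ref{reg}, a sequence of translates of $k$ toward that end converges to a solution $k_\infty$. For $k_\infty$ the supremum is attained, so $k_\infty$ is a Hermitian--Einstein metric. Now choose $H_*=k_\infty$. Then $m\le1$, and together with $\delta_k\ge1$ this gives $k=k_\infty$.
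\end{proof}

Let $a_j\to-\infty$. By (R3) and Lemma \ref{reg}, a subsequence of $\iota_{a_j}^*k(a_j+s)$ converges smoothly to a solution on $\gr V$ to which Lemma \ref{liouville} applies. The sequence was arbitrary. This proves \eqref{IR} and the convergence of the connections in part (b).

If $V$ is polystable, $\iota_a$ is the identity. Let $k(a_j)\to k_\infty$ along a decreasing sequence. Lemma \ref{C0} on the intervals $[a_{j+1},a_j]$, with $G=k_\infty$ and $\xi=0$, shows that $k(s)\to k_\infty$ as $s\to-\infty$. The convergence is smooth by Lemma \ref{reg}, as required in part (a).

\subsubsection*{V - Positivity}

It remains to prove $\Phi>0$. The Bianchi identity and \eqref{bog} give $D^a\Theta_a=0$, with indices contracted using $g_3$. Let $h(t)$ be zero or $1/(t-t_1)$, so that $h'+h^2=0$, and put $\Psi=\Phi-h$. Then $\Theta=D\Psi+(\Psi^2+2h\Psi)dt$, and so
\be
D^aD_a\Psi+\{\Psi+h,D_t\Psi\}+2h'\Psi+\frac{W'}{W}(\Psi^2+2h\Psi)=0~.
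\ee
Let $\psi$ be the least eigenvalue of $\Psi$, and let a smooth function $\phi$ touch $\psi$ from below. Extend a unit eigenvector by parallel transport along geodesics from the contact point, and take the expectation value of the equation. At that point,
\[
\Delta_{g_3}\phi+2(\psi+h)\phi'+\Big(2h'+\frac{W'}{W}(\psi+2h)\Big)\phi\le0~.
\]
By the strong maximum principle, if $\psi\ge0$ on a connected open set and vanishes at a point, then it vanishes identically there. This statement needs no sign on the zeroth order coefficient.

Let $\lambda$ be the least eigenvalue of $\Phi$. It is positive for small $t$, by \eqref{IR}. Suppose that the set $\{\lambda<0\}$ is not empty. On this set $t-1/\lambda$ has compact sublevel sets, so it attains a minimum $t_1$. Then $\lambda\ge1/(t-t_1)$ on $(0,t_1)\times\cC$, with equality at an interior point. Equality must hold throughout, which is false for small $t$. Hence $\lambda\ge0$, and the case $h=0$ gives $\lambda>0$. This completes the proof of Theorem \ref{main}. \qed

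\subsection{Uniqueness and monotonicity of scalar flows}

\begin{theorem}\label{unique}
Let $0<\alpha<1$ and let $H_\uv$ be conformal to a Hermitian--Einstein metric $H_*$. There is exactly one uniformizing flow of the form $e^uH_*$ with this boundary value. It satisfies $\dot\varphi\ge0$ everywhere.
\end{theorem}

\begin{proof}
The construction above can be carried out within the space of metrics conformal to $H_*$, which gives existence. For uniqueness we use the sliding method \cite{BN}. Let $\varphi$ and $\tilde\varphi$ be two such solutions of \eqref{scalar}, which is invariant under translations of $s$. For $a>0$ put $\eta_a=\varphi(s+a,\cdot)-\tilde\varphi(s,\cdot)$. It tends to $0$ in the IR and to $\kappa a$ in the UV.

Divide \eqref{scalar} by $e^\varphi$ and subtract the two equations. This gives a linear elliptic equation for $\eta_a$, whose zeroth order coefficient has the sign of $-(\Delta\tilde\varphi+2)$. By \eqref{IR}, this is negative for $s\le s_0$, with $s_0$ independent of $a$. So if $\eta_a\ge0$ for $s\ge s_0$, the maximum principle gives $\eta_a\ge0$ everywhere. This is the case for large $a$.

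Whenever $\eta_a\ge0$, the strong maximum principle gives $\eta_a>0$. Then $\eta_a$ has a positive lower bound on $s\ge s_0$, which persists for nearby $a$. The set of $a>0$ with $\eta_a\ge0$ is thus open, closed and non-empty. Letting $a\to0$ gives $\varphi\ge\tilde\varphi$, and by symmetry $\varphi=\tilde\varphi$. The inequality $\eta_a\ge0$ now says that $\varphi$ is monotonic.
\end{proof}

Stable bundles exist in every rank, so this covers \eqref{scalar} for all $(n,\nu)$ with $0<\alpha<1$, including the minimal supergravity equations of \cite{BGP}. It also strengthens the area monotonicity of these flows, proved in \cite{ABBR}, to a pointwise statement.

\section{Conclusions}

We have determined which metrics and $U(n)$ connections on a wrapped Riemann surface flow, under \eqref{flow}, to the Maldacena--N\'u\~nez vacuum. They are those that define a semistable bundle. The map from UV data to IR fixed points furnished by our flows is the usual projection $V\mapsto\gr V$ to the moduli space of semistable bundles. For M5 branes this gives a dynamical derivation, at large $N$, of the space of fixed points proposed in \cite{BTW}. The extension classes of a strictly semistable bundle are forgotten along the flow, as one expects of marginally irrelevant couplings \cite{GKSTW}.

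Two questions remain open. We have not proved that the interpolating flow is unique among all matrix-valued flows. Nor have we found the endpoint for an unstable bundle. A natural guess is that it is a vacuum of \cite{BBBW,BB}, with fluxes given by the Harder--Narasimhan slopes, whenever that vacuum exists.

\appendix

\section{Derivation of the Flow Equation}\label{app:susy}

We set the gauge coupling to one, so $F=dA+A\wedge A$. The real trace on $\RR^q$ is $\Tr$, and the complex trace on $V$ is $\tr$. Define
\[
P=-\tfrac12T^{-1/2}(DT)T^{-1/2},\qquad Q=A+\tfrac12[T^{1/2},DT^{-1/2}],\qquad \cF_{\mu\rho}=(T^{-1/2}F_{\mu\rho}T^{-1/2})_{ij}\Gamma^{ij},
\]
where $\Gamma^i$ are $SO(q)$ gamma matrices. The fermion variations are
\be\label{var}
\begin{aligned}
\delta\psi_\mu&=\Big[\nabla_\mu+\tfrac14Q_{\mu ij}\Gamma^{ij}+\tfrac1{4(d-1)}\gamma_\mu\big(\Tr T-\tfrac14\gamma^{\rho\sigma}\cF_{\rho\sigma}\big)+\tfrac18\gamma^\rho\cF_{\mu\rho}\Big]\epsilon~,\\
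\delta\lambda_i&\propto\Xi_i-\tfrac1q\Gamma_i\Gamma^j\Xi_j~,\qquad
\Xi_i=\Big[(\gamma^\mu P_\mu+T)_{ij}\Gamma^j+\tfrac1{16}\gamma^{\mu\rho}\cF_{\mu\rho}\Gamma_i\Big]\epsilon~.
\end{aligned}
\ee
For $d=6$ these are the variations of \cite{PPV}, as written in \cite[(2.2)]{GKW}, with $m=1$, $A=2B$ and vanishing three-forms. For $d=4$ our fields are the sector of \cite{GRW} that is neutral under $SO(2)\subset SL(2,\RR)$. There $\epsilon$ is in the $\bf 4$ of $SO(6)$, and the only spin-$\frac12$ fields with the same $SO(2)$ charge are in the $\bf 20$. Covariance fixes each term up to a coefficient. The coefficients in \eqref{var} are those that reproduce the $U(1)^3$ variations quoted in \cite[\S4]{ABBR}.

Let $e^1,e^2,e^3$ be the orthonormal frame along $dx,dy,dt$, so that $e^3=dt/2\Omega$. Use a unitary frame of $V$, with complex structure $J_{2I-1,2I}=1$ for $I\le n$. Impose
\be
\gamma_3\epsilon=-\epsilon~,\qquad \gamma_{12}\epsilon=\Gamma^{2I-1,2I}\epsilon=i\epsilon~.
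\ee
Spinors with $i$ replaced by $-i$ are treated in the same way. The projections imply $\gamma_{ab}\epsilon=-i\varepsilon_{abc}\gamma_c\epsilon$. For a Hermitian endomorphism $X$ of $V$, viewed as a real matrix, they also imply
\be\label{cliff}
(JX)_{kl}\Gamma^{kl}\epsilon=2i\tr X\,\epsilon~,\qquad \big[(JX)_{kl}\Gamma^{kl},\Gamma_i\big]\epsilon=-4iX_{ij}\Gamma^j\epsilon~.
\ee
Let $S=\Phi^{-1/2}\Theta\Phi^{-1/2}$, extended by zero on $\RR^{2\nu}$. The Ansatz \eqref{ansatz} gives $\Tr T=2\Omega W'/W$ and
\be\label{PS}
P=-\tfrac12d\log\Omega-\tfrac12S+Te^3~,\qquad \tr S=-\tfrac q2\,d\log\Omega+\Tr T\,e^3~.
\ee
Equation \eqref{bog} reads $T^{-1/2}F_{ab}T^{-1/2}=-\varepsilon_{abc}JS_c$.

\medskip\noindent\emph{Dilatino.}
By \eqref{cliff}, the last term of $\Xi_i$ equals $\frac12\gamma^cS_{c\,ij}\Gamma^j\epsilon$, up to a term $\Gamma_i\epsilon'$ with $\epsilon'$ independent of $i$. This cancels the contribution of $S$ to $P$. The terms containing $T$ are proportional to $(\gamma_3+1)\epsilon=0$. So $\Xi_i$ has the form $\Gamma_i\epsilon'$, and $\delta\lambda_i=0$.

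\medskip\noindent\emph{Gravitino.}
We have $\gamma^{ab}\cF_{ab}\epsilon=-4\gamma^c\tr S_c\,\epsilon$ and $\gamma^b\cF_{ab}\epsilon=-2\gamma_{ac}\tr S_c\,\epsilon$. Write $\Omega=e^{(d-2)f}$, and note that $q=4(d-1)/(d-2)$. By \eqref{PS}, the third term of $\delta\psi_\mu$ is $-\frac12\gamma_\mu\gamma^c\del_cf\,\epsilon$. Along $\RR^{1,d-3}$ this cancels the spin connection.

In the remaining directions,
\[
\nabla_a=\del_a+\tfrac12\omega_a\gamma_{12}+\tfrac14\Tr T\,\gamma_{a3}-\tfrac12\gamma_{ac}\del_c\log\Omega~,\qquad \omega=\tfrac12(\del_y\log W\,dx-\del_x\log W\,dy)~.
\]
In the unitary frame $\tr Q=\tr A=-i\omega$, so the $Q$ term cancels the $\omega$ term. The terms in $\Tr T\,\gamma_{a3}$ cancel between $\nabla_a$ and $\frac18\gamma^b\cF_{ab}$. The total coefficient of $\gamma_{ac}\del_c\log\Omega$ is $-\frac12-\frac1{2(d-2)}+\frac q8=0$. What is left is $\delta\psi_a=(\del_a-\frac12\del_af)\epsilon$, which vanishes for $\epsilon=e^{f/2}\epsilon_0$. This spinor is globally defined because $\det V=T\cC$.

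\medskip\noindent\emph{Field equations.}
The field strength has legs in only three directions. So $F\wedge F=0$, and neither the three-forms nor the Chern--Simons terms contribute. The Yang--Mills equation $D_\mu(T^{-1}F^{\mu\rho}T^{-1})=[T^{-1},D^\rho T]$ becomes, in the metric $g_3$,
\[
4D_a(\Phi^{-1}F^{ab}\Phi^{-1})=[\Phi^{-1},\Theta^b]~.
\]
Since $\Phi^{-1}\Theta\Phi^{-1}=D(t-\Phi^{-1})$, equation \eqref{bog} turns the left side into $i\varepsilon^{abc}[F_{ac},\Phi^{-1}]$. A second use of \eqref{bog} shows that this equals the right side. The Einstein and scalar equations follow from the integrability of \eqref{var} by the standard argument \cite{GP}, because Poincar\'e invariance excludes mixed time-space components.

\section{Reference Families for Semistable Bundles}\label{app:ref}

\subsection{The case $\alpha>1/2$}

Here $b>\beta>0$, and we can follow Donaldson's heat flow toward the IR. Starting from any metric with determinant $\gamma$, let $G_\tau$ solve
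\[
G_\tau^{-1}\del_\tau G_\tau=K~,\qquad K=\cK(G_\tau)-\tfrac2n~.
\]
The solution exists for all $\tau\ge0$ and preserves the determinant. It satisfies $\del_\tau K=D^aD_aK$, its curvature is bounded with all derivatives, and it is equivalent to the Yang--Mills flow $A_\tau$ by gauge transformations of determinant one \cite{Don85}.

We use two results of Daskalopoulos \cite{Das} and R\aa de \cite{Rade}, reviewed in \cite[\S4]{Tra}. For semistable $V$, the connection $A_\tau$ converges in $H^1$ to the Narasimhan--Seshadri connection of $\gr V$. Near this limit, $E=\|K\|^2_{L^2}$ satisfies a \L ojasiewicz inequality $\|DK\|_{L^2}\ge cE^\theta$, with $\frac12<\theta<1$.

Since $dE/d\tau=-2\|DK\|_{L^2}^2$, it follows that
\[
E=O(\tau^{-1/(2\theta-1)})~,\qquad \|DK\|_{L^2}\le-C\frac{d}{d\tau}E^{1-\theta}~.
\]
Both quantities are therefore integrable in $\tau$. Each of $K$ and $DK$ solves a homogeneous linear parabolic system with bounded coefficients. So its $C^j$ norm at time $\tau$ is bounded by a constant times the integral of its $L^2$ norm over $[\tau-1,\tau]$. Consequently $A_\tau$ converges smoothly, $K\to0$ smoothly, and
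\be\label{finite}
\int_0^\infty\big(|K|^2+|\del_\tau K|\big)\,d\tau<\infty~.
\ee

Now set $G(s)=G_{\tau(s)}$, with $\tau(s)=\tau_0+\int_s^\infty b^{-1}e^{-w}ds'$. Property (R3) holds, and (R1) holds for large $\tau_0$. The choice of $\tau(s)$ cancels the first-order term in \eqref{keq} against the curvature, leaving
\[
\cE(G)=G^{-1}\ddot G=\ddot\tau\,K+\dot\tau^2(\del_\tau K+K^2)~.
\]
The function $\dot\tau$ is bounded and $\ddot\tau$ is integrable. By \eqref{finite}, both $\int|\cE(G)|ds$ and $\sup|G^{-1}\dot G|$ tend to zero as $\tau_0\to\infty$. Put
\[
\xi(s)=\int_{-\infty}^se^{-\beta(s-s')/2}\,|\cE(G)|(s')\,ds'~.
\]
This is integrable and satisfies $\dot\xi+b\xi\ge|\cE(G)|+\frac\beta2\xi$. For large $\tau_0$ we have $2|G^{-1}\dot G|+\xi\le\beta/2$, which gives (R2).

\subsection{The case $(n,\alpha)=(2,1/2)$}

Now $\beta=0$, $\kappa=1$ and $e^{w_*}=4$. The first-order term disappears in the IR, so we construct an approximate solution directly, in the spirit of the asymptotic analysis of the heat flow in \cite{HKKP}.

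If $V$ is semistable but not polystable, it is a non-split extension $0\to L_1\to V\to L_2\to0$ of line bundles of equal degree. A metric on $V$ consists of metrics $h_1,h_2$ on $L_1,L_2$ and a smooth splitting. We always choose the splitting so that the second fundamental form $B$ is harmonic. With a suitable normalization of its norm,
\[
\cK=\diag\big(\cK(h_1)-|B|^2,\ \cK(h_2)+|B|^2\big)~,
\]
and $|B|^2$ is proportional to $h_1/h_2$. Take $\cK(h_1)=\cK(h_2)=1$ and $h_1h_2=\gamma$. Since $B\neq0$, we can rescale $h_1/h_2$ so that $|B|^2$ has mean $4$, and then solve $\Delta\chi=|B|^2-4$.

For small $\varepsilon>0$, let $G$ be the metric determined by
\[
\varepsilon\,e^{\varepsilon^2(2+\chi)}h_1\qquad\text{and}\qquad\varepsilon^{-1}e^{\varepsilon^2(2-\chi)}h_2~.
\]
By Hodge theory, its splitting can be chosen to depend smoothly on $\varepsilon^2$. Pulling back by $\iota=\diag(\varepsilon^{-1/2},\varepsilon^{1/2})$ multiplies $B$ by $\varepsilon$, and turns $G$ into $(h_1\oplus h_2)(1+\varepsilon^2\eta)$ with $\eta$ smooth in $\varepsilon$. With $\sigma=\diag(1,-1)$,
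\[
\delta_G=e^{4\varepsilon^2}~,\qquad \cK(G)=1-4\varepsilon^2\sigma+O(\varepsilon^4)~.
\]
Let $\varepsilon(s)=1/(s_0+\log(1+e^{-s}))$ with $s_0$ large, so that $\dot\varepsilon=\varepsilon^2\vartheta$, where $\vartheta=1/(1+e^s)$. Properties (R1) and (R3) hold. Moreover $G^{-1}\dot G=\varepsilon\vartheta(\sigma+O(\varepsilon^2))$, and
\[
\cE(G)=\varepsilon^2(\vartheta^2-4e^{-w})(1+\sigma)+O(\varepsilon^4\vartheta)+O\big(\varepsilon|\dot\vartheta|+\varepsilon b\vartheta\big)~.
\]
The functions $\vartheta^2-4e^{-w}$, $\dot\vartheta$ and $b\vartheta$ decay exponentially at both ends. So, with constants independent of $s_0$,
\be\label{err}
|\cE(G)|\le C\varepsilon^4\vartheta+Cs_0^{-1}e^{-c|s|}~,\qquad 2|G^{-1}\dot G|\le\tfrac94\varepsilon\vartheta~.
\ee
Define
\[
\xi(s)=\int_{-\infty}^s\Big(\frac{\varepsilon(s)}{\varepsilon(s')}\Big)^{5/2}\exp\Big(-\frac12\int_{s'}^sb\Big)\,|\cE(G)|(s')\,ds'~.
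\]
Then $\dot\xi+b\xi=|\cE(G)|+(\frac12b+\frac52\varepsilon\vartheta)\xi$, and \eqref{riccati} follows once
\be\label{last}
\xi\le\tfrac12b+\tfrac14\varepsilon\vartheta~.
\ee

To estimate $\xi$, use $\int_{-\infty}^s\varepsilon^{3/2}\vartheta\,ds'=2\varepsilon^{1/2}$ and $\varepsilon(s)/\varepsilon(s')\le1+s-s'$. Note also that $b$ has a positive lower bound on every half-line $s\ge-s_1$. Then \eqref{err} gives
\[
\xi\le C\varepsilon^3\vartheta+Cs_0^{-1}e^{-c|s|}~,
\]
with new constants that are still independent of $s_0$. In particular $\xi$ is integrable. Since $s_0^{-1}\le(2+|s|)\varepsilon$, we can fix $s_1$ so that $\xi\le\frac14\varepsilon\vartheta$ for $s\le-s_1$ and all large $s_0$. For $s\ge-s_1$ we have $\xi\le C/s_0\le\frac12b$ when $s_0$ is large. This proves \eqref{last}, and hence (R2).

\end{document}
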